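\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{A short proof of the localization theorem\\ for twisted arrow categories of operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

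\begin{abstract}
For an algebra $A$ over an operad $P$, Burkin described the $(\infty,1)$-localization of the category $\Tw(P)/A$ by the active morphisms: it is obtained from an explicit 2-category by inverting the 2-morphisms. We deduce this theorem from one adjunction and the Yoneda lemma. It follows that $\Tw(P)$ is the localization of $\Omega/P$ by the boundary preserving morphisms. Every homotopy type occurs as a mapping space in a localization of the first kind, so the 2-morphisms have to be inverted in the homotopical sense.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A morphism $p\to r$ in the twisted arrow category $\Tw(P)$ of an operad $P$ is a decomposition
\[ r=f_0\circ_* p(f_1,\dots,f_n) \]
of the operation $r$, with one operation below $p$ and $n$ operations above it. The morphism is called \emph{upper} if $f_0$ is an identity. A $P$-algebra $A$ gives a presheaf over $\Tw(P)$, with category of elements $\Tw(P)/A$. Burkin (\cite{Bur}) constructed a strict 2-category $\T_P(A)$ and showed that inverting its 2-morphisms produces the $(\infty,1)$-localization of $\Tw(P)/A$ by the upper morphisms. We give a short proof of this result, for all operads and all algebras (\textbf{Theorem~\ref{thm:main}}).

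The idea is the following. Upper morphisms preserve output colours, and the category $W_d$ of upper morphisms between operations with output colour $d$ has an initial object. Consider the comma category $p\downarrow W_d$. The functor $f\mapsto f_0$ from this category to a Hom-category of $\T_P(A)$ has a left adjoint, and does not see precomposition with upper morphisms. Thus the presheaf of spaces $p\mapsto|p\downarrow W_d|$ inverts upper morphisms, and for formal reasons it is then representable on the localization. The 2-category acts on these presheaves strictly, by grafting, and this action is the required equivalence.

\medskip

One point in the statement needs care. We invert 2-morphisms by replacing each Hom-category with its classifying space. These are the spaces computed in \cite[Lemma~4.1]{Bur}. However, \cite[Theorem~4.4]{Bur} is phrased in terms of the $(2,1)$-category obtained by replacing each Hom-category with a groupoid. Taken literally, that version holds exactly when the classifying spaces are 1-types (\textbf{Corollary~\ref{cor:truncations}}), and in general it is false (\textbf{Example~\ref{ex:sphere}}). The applications in \cite{Bur} to canonically decomposable operads and to the functor $\Omega/P\to\Tw(P)$ are not affected, and we include their proofs (\textbf{Corollaries~\ref{cor:decomposable} and~\ref{cor:omega}}).

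\paragraph{Related works.}
The theorem, its applications and the notions that enter them are due to Burkin. Twisted arrow categories of operads were also defined by Hoang (\cite{Hoa}). The only earlier proof of the general theorem that we know of is the one in \cite{Bur}. It establishes a strict factorization system on $\Tw(P)$, the existence of terminal factorizations in the reverse order, and the existence of pushouts of upper morphisms along lower morphisms. These are then used to deform the mapping spaces of the hammock localization (\cite{DK}), in several stages, onto nerves of categories of cospans. We use neither the factorization system, nor pushouts, nor hammocks. What remains of that argument is the counit of our adjunction, which is Burkin's canonical $(Lower',Upper)$-factorization. The universal property that we need from it can be read off from the formula for composition. Our comparison is a functor by construction, so its compatibility with composition needs no separate argument.

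The formal step, Lemma~\ref{lem:fractions}, is not new: it is a special case of Cisinski's calculus of fractions (\cite[Section~7.2]{Cis}), and we include its few lines of proof. Nuiten (\cite{Nui}) used the same description of representable functors to localize by classes of morphisms stable under base change. The dual of his hypothesis fails here, already for the active morphisms of $\Delta$.

That Segal's category $\Gamma$ is a localization of $\Omega$ was proved by Walde (\cite{Wal}), extending a result of Boavida de Brito and Moerdijk (\cite{BdBM}). Fibres with initial objects and comma categories play a similar role in Walde's proof. For an $\infty$-category $\C$, the localization $\Delta/\C\to\Tw(\C)$ is treated by Riva (\cite[Theorem~2.6]{Riv}); see also \cite{HK}. These works do not cover algebras over general operads.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:main} we prove the theorem and discuss its strict version. In Section~\ref{sec:applications} we derive the applications.

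\paragraph{Notation and conventions.}
Operads are coloured symmetric operads in sets. The inputs of an operation of arity $n$ are indexed by $1,\dots,n$, unless stated otherwise. Using the symmetric group actions we may index them by any finite set, and the inputs of a composition are then indexed by the evident disjoint union. We write $|K|$ for the singular complex of the classifying space of a category $K$. The functor $|{-}|$ preserves finite products and sends adjoint functors to homotopy equivalences. For a strict 2-category $\T$ we write $|\T|$ for the coherent nerve of the simplicial category with the same objects and with mapping spaces $|\T(c,d)|$. The $\infty$-category of spaces is $\mathcal{S}$, that of presheaves is $\Psh(\C)=\Fun(\C^{op},\mathcal{S})$, and $y$ is the Yoneda embedding.

\section{Preliminaries}
\label{sec:prelim}

We recall the categories and the 2-category that appear in the theorem, and the definition of localization.

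\subsection{Twisted arrow categories}

\begin{definition}
\label{def:tw}
The objects of the twisted arrow category $\Tw(Q)$ of an operad $Q$ are the operations of $Q$. Let $p$ and $r$ have arities $n$ and $m$. A morphism $f:p\to r$ consists of
\begin{itemize}
\item a decomposition $\{1,\dots,m\}=J_0\sqcup\dots\sqcup J_n$ into possibly empty subsets,
\item operations $f_1,\dots,f_n$, the \emph{upper vertices}, with inputs indexed by $J_1,\dots,J_n$,
\item an operation $f_0$, the \emph{lower vertex}, with inputs indexed by $\{*\}\sqcup J_0$,
\end{itemize}
such that $r=f_0\circ_* p(f_1,\dots,f_n)$. Its composition with $g:r\to t$ is given by
\begin{equation}
\label{eq:comp}
(gf)_i=f_i\big((g_j)_{j\in J_i}\big)\quad (i\geq 1),\qquad
(gf)_0=g_0\circ_* f_0\big(\id,(g_j)_{j\in J_0}\big).
\end{equation}
A morphism is \emph{upper} if its lower vertex is an identity operation. It is \emph{active} if it is an upper morphism followed by an isomorphism.
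\end{definition}

A functor inverts the upper morphisms if and only if it inverts the active ones, so the two classes give the same localization.

\begin{definition}
Let $A$ be an algebra over an operad $P$. The colours of the operad $(P,A)^+$ are the elements of $A$. Its operations $(a_1,\dots,a_n)\to a$ are the operations $p$ of $P$ with $p(a_1,\dots,a_n)=a$, composed as in $P$. We put $\Tw(P)/A=\Tw((P,A)^+)$.
\end{definition}

In a decomposition of an operation of $P$, elements of $A$ placed on the inputs determine the elements on all other edges. Thus $\Tw(P)/A$ is, as in \cite{Bur}, the category of elements of the presheaf over $\Tw(P)$ that sends $p\in P(c_1,\dots,c_n;c)$ to $\prod_i A(c_i)$.

\subsection{The 2-category of an algebra}

Let $Q$ be an operad. For a colour $d$, let $W_d\subseteq\Tw(Q)$ be the subcategory of operations with output colour $d$ and of upper morphisms. The object $\id_d$ is initial in $W_d$, since the upper vertex of an upper morphism $\id_d\to r$ has to be $r$.

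For colours $c$ and $d$, let $\T(c,d)\subseteq W_d$ be the subcategory of operations that have a first input of colour $c$, and of morphisms $\alpha$ with $J_1=\{1\}$ and $\alpha_1=\id_c$. So a morphism $\alpha:q\to q'$ in $\T(c,d)$ is a decomposition $q'=q(\id_c,\alpha_2,\dots,\alpha_k)$ that leaves the first input in place. Grafting defines a functor
\[ \circ_1:\T(c,d)\times W_c\to W_d,\qquad (q,p)\mapsto q\circ_1p. \]
For $\alpha:q\to q'$ and $u:p\to p'$, the upper vertices of $\alpha\circ_1u$ are $u_1,\dots,u_n,\alpha_2,\dots,\alpha_k$, with inputs numbered as in $q'\circ_1p'$. These functors send $\T(c,d)\times\T(b,c)$ to $\T(b,d)$. They are strictly associative and unital, because operadic composition and concatenation of lists are.

\begin{definition}
The strict 2-category $\T$ has the colours of $Q$ as objects, the categories $\T(c,d)$ as Hom-categories, and $\circ_1$ as composition. For $Q=(P,A)^+$ it is denoted by $\T_P(A)$.
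\end{definition}

This is \cite[Definition~4.3]{Bur}, where a 1-morphism $q$ is written as a cospan $\id_c\to q\leftarrow\id_d$. The lower vertex $f_0$ of a morphism in $\Tw(Q)$ will be regarded as a 1-morphism of $\T$, with the input $*$ placed first and the inputs in $J_0$ following in increasing order.

\begin{definition}
The twisted arrow category $\Tw_P(A)$ of a $P$-algebra $A$ has the elements of $A$ as objects and the sets $\pi_0\T_P(A)(a,b)$ as Hom-sets. The functor $\ev:\Tw(P)/A\to\Tw_P(A)$ sends an object to its output colour and a morphism $f$ to the class of $f_0$.
\end{definition}

Explicitly, a morphism $a\to b$ is an expression $q(a,a_2,\dots,a_k)$ with value $b$, up to permutation of the $a_i$ and evaluation of subexpressions that do not involve the first argument. This is the presentation in \cite[Section~2.1]{Bur}. By construction, $\Tw_P(A)$ is the homotopy category of $|\T_P(A)|$.

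\subsection{Localizations}

Let $W$ be a subcategory of a small category $\C$. A functor $\gamma:\C\to\mathcal{L}$ to an $\infty$-category is the \emph{$(\infty,1)$-localization} by $W$ if, for every $\infty$-category $\mathcal{E}$, restriction along $\gamma$ identifies $\Fun(\mathcal{L},\mathcal{E})$ with the full subcategory of $\Fun(\C,\mathcal{E})$ on the functors that invert $W$. Such a functor exists, is unique up to equivalence and is essentially surjective (\cite[Section~7.1]{Cis}). The hammock localization is one model for it (\cite{Hin}).

Call $X\in\Psh(\C)$ \emph{local} if it inverts $W$. Taking $\mathcal{E}=\mathcal{S}^{op}$ identifies $\Psh(\mathcal{L})$ with the $\infty$-category of local presheaves. The Yoneda lemma for $\mathcal{L}$ (\cite[Proposition~5.1.3.1, Lemma~5.5.2.1]{Lur}) therefore says that the functor
\[ h=\gamma^*\circ y:\mathcal{L}\to\Psh(\C) \]
is fully faithful with local values, and that for $r\in\C$ and local $X$ evaluation at the identity is an equivalence $\Map(h\gamma(r),X)\to X(r)$.

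\section{Twisted arrow categories and \texorpdfstring{$\infty$}{infinity}-localizations}
\label{sec:main}

We recall how to recognize the presheaves $h\gamma(r)$. Then we let the 2-category $\T$ act on comma categories, construct the adjunction, and prove the theorem.

For a subcategory $V$ of $\C$ and an object $p$ of $\C$, the objects of the category $p\downarrow V$ are the morphisms $f:p\to r$ of $\C$ with $r\in V$. Its morphisms $f\to f'$ are the morphisms $g$ of $V$ with $gf=f'$.

\begin{lemma}
\label{lem:fractions}
Let $V$ be a subcategory of $W$ that has an initial object, and suppose that the presheaf $F(p)=|p\downarrow V|$ is local. Let $r\in V$. Then for every local $X$ evaluation at $\id_r\in F(r)$ is an equivalence $\Map(F,X)\to X(r)$, and the map $e_r:h\gamma(r)\to F$ classified by $\id_r$ is an equivalence.
\end{lemma}
\begin{proof}
The homotopy colimit of a diagram of sets is the nerve of its category of elements (\cite[Chapter~XII]{BK}). Hence $F=\colim_{r\in V}y(r)$, with structure maps classified by the points $\id_r$, and $\Map(F,X)=\lim_{r\in V^{op}}X(r)$. The projection from this limit to the value at the initial object of $V$ is an equivalence. So are the other projections, since $X$ inverts all morphisms of $V$. Thus $e_r$ is a map between local presheaves that induces an equivalence on maps into every local presheaf, and it is an equivalence.
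\end{proof}

Now let $\C=\Tw(Q)$ for an operad $Q$, and let $W$ consist of the upper morphisms. For $p\in W_c$ and $q\in\T(c,d)$, let
\[ \ell_{q,p}:p\to q\circ_1p \]
be the evident morphism with lower vertex $q$ and with identity operations as upper vertices. For $\alpha:q\to q'$ in $\T(c,d)$, $u:p\to p'$ in $W_c$ and $s\in\T(d,d')$ we have
\begin{equation}
\label{eq:ell}
(\alpha\circ_1u)\,\ell_{q,p}=\ell_{q',p'}\,u,\qquad
\ell_{s,\,q\circ_1p}\,\ell_{q,p}=\ell_{s\circ_1q,\,p},\qquad
\ell_{\id_c,p}=\id_p.
\end{equation}
Indeed, by \eqref{eq:comp} both sides of the first equation have lower vertex $q'$ and upper vertices $u_i$, and both sides of the second have lower vertex $s\circ_1q$ and identities as upper vertices.

\begin{definition}
\label{def:action}
For any operation $p$, the 2-category $\T$ acts on the categories $p\downarrow W_c$ by the functors
\[ \T(c,d)\times(p\downarrow W_c)\to(p\downarrow W_d),\qquad
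(q,\ f:p\to r)\mapsto\ell_{q,r}f,\qquad(\alpha,u)\mapsto\alpha\circ_1u. \]
\end{definition}

The three equations \eqref{eq:ell} say that the action is well defined, associative and unital. It is given by postcomposition, so it commutes with precomposition by morphisms $p'\to p$. In other words, $(p,d)\mapsto p\downarrow W_d$ is a strict 2-functor $\C^{op}\times\T\to\mathrm{Cat}$.

\begin{lemma}
\label{lem:adjunction}
Let $p\in W_c$. The functor $\iota_p:\T(c,d)\to(p\downarrow W_d)$, $q\mapsto\ell_{q,p}$, given by the action on $\id_p$, has a right adjoint $\pi_p$ that sends $f$ to its lower vertex $f_0$. For any upper morphism $u:p'\to p$ we have $\pi_{p'}\circ u^*=\pi_p$.
\end{lemma}
\begin{proof}
Let $f:p\to r$ be an object of $p\downarrow W_d$. For an upper morphism $g:r\to t$, formula \eqref{eq:comp} reads $(gf)_0=f_0(\id,(g_j)_{j\in J_0})$. This decomposition is a morphism $f_0\to(gf)_0$ in $\T(c,d)$, and we take it as $\pi_p(g)$. Thus $\pi_p$ is the functor that discards the vertices $g_j$ with $j\notin J_0$, and $\pi_p\iota_p$ is the identity.

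Let $p$ and $q\in\T(c,d)$ have arities $n$ and $k$. By \eqref{eq:comp}, an upper morphism $g:q\circ_1p\to r$ satisfies $g\,\ell_{q,p}=f$ if and only if
\[ g_i=f_i\quad(1\leq i\leq n),\qquad q(\id,g_{n+1},\dots,g_{n+k-1})=f_0. \]
Conversely, any operations $g_i$ that satisfy these equations form an upper morphism $q\circ_1p\to r$, because $r=f_0\circ_*p(f_1,\dots,f_n)$. The first $n$ equations leave no choice, and a solution of the last one is a morphism $q\to f_0$ in $\T(c,d)$. So $\pi_p:\Hom(\iota_pq,f)\to\Hom(q,\pi_pf)$ is bijective, which is the adjunction.

Finally, by \eqref{eq:comp} precomposition with an upper morphism changes neither $J_0$ nor $f_0$.
\end{proof}

\begin{theorem}
\label{thm:main}
For any operad $P$ and any $P$-algebra $A$ there is a functor
\[ \lambda:\Tw(P)/A\to|\T_P(A)| \]
that is the $(\infty,1)$-localization by the upper, or equivalently by the active, morphisms. The induced functor to the homotopy category $\Tw_P(A)$ is isomorphic to $\ev$.
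\end{theorem}
\begin{proof}
Take $Q=(P,A)^+$, and let $\gamma:\C\to\mathcal{L}$ be the localization of $\C=\Tw(Q)$. Applying $|{-}|$ to the action of Definition~\ref{def:action} gives a simplicial functor with values in Kan complexes, and thus a functor of $\infty$-categories
\[ F:|\T|\to\Psh(\C),\qquad F_d(p)=|p\downarrow W_d|. \]
By Lemma~\ref{lem:adjunction} the maps $|\iota_p|$ and $|\pi_p|$ are equivalences, and the equation $\pi_{p'}\circ u^*=\pi_p$ shows that $F_d$ is local. Lemma~\ref{lem:fractions} gives equivalences $e_r:h\gamma(r)\to F_d$ for all colours $d$ and all $r\in W_d$. Hence $F$ and $h$ have the same essential image.

For $p\in W_c$ the composition
\[ |\T(c,d)|\xrightarrow{\ F\ }\Map(F_c,F_d)\longrightarrow F_d(p) \]
of $F$ with the evaluation at $\id_p$ is the equivalence $|\iota_p|$. The evaluation is an equivalence by Lemma~\ref{lem:fractions}. Hence $F$, like $h$, is fully faithful. We obtain an equivalence $F^{-1}h:\mathcal{L}\to|\T|$, and $\lambda=F^{-1}h\gamma$ is the localization.

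For the last claim take $f:p\to r$ with $r\in W_d$. The maps $F(f_0)\circ e_p$ and $e_r\circ h\gamma(f)$ from $h\gamma(p)$ to $F_d$ are classified by the objects $\iota_p\pi_pf$ and $f$ of $p\downarrow W_d$. The counit joins these objects, so the maps are homotopic. Thus the maps $e_r$ form a natural isomorphism from $\lambda$ to $\ev$ in the homotopy category.
\end{proof}

Let $\T'_P(A)$ be the strict $(2,1)$-category obtained from $\T_P(A)$ by replacing each Hom-category with its groupoid of fractions.

\begin{corollary}
\label{cor:truncations}
The homotopy $(2,1)$-category of the localization is $\T'_P(A)$. The functor from $\Tw(P)/A$ to $\T'_P(A)$ (respectively, to $\Tw_P(A)$) is the $(\infty,1)$-localization by the upper morphisms if and only if all components of all spaces $|\T_P(A)(a,b)|$ are aspherical (respectively, contractible).
\end{corollary}
\begin{proof}
The groupoid of fractions of a category $K$ is equivalent to the fundamental groupoid of $|K|$. So the functors from $|\T_P(A)|$ to $\T'_P(A)$ and to $\Tw_P(A)$ are the identity on objects, and are the 1-truncation and the 0-truncation on mapping spaces. They are equivalences exactly under the stated conditions.
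\end{proof}

\begin{example}
\label{ex:sphere}
Let $B$ be a small category. Define an operad $P$ whose colours are the objects of $B$ and two more colours $c$ and $d$. Its unary operations are the morphisms of $B$, $\id_c$ and $\id_d$. For each $x\in B$ there are one operation $m_x\in P(c,x;d)$ and its transpose in $P(x,c;d)$. There are no other operations, and the composition of $B$ extends to $P$ in only one way. Let $A$ be the terminal algebra, so that $(P,A)^+=P$.

The objects of $\T_P(A)(c,d)$ are the operations $m_x$, and a morphism $m_x\to m_z$ is a morphism $z\to x$ of $B$. Thus the space of maps from $c$ to $d$ in the localization is $|B^{op}|$, which can have any homotopy type. If $B$ is the poset of non-empty proper faces of a tetrahedron, this space is $S^2$, and the localization is not equivalent to any $(2,1)$-category.
\end{example}

\section{Canonical decomposability and the dendroidal category}
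\label{sec:applications}

For many operads the localization is the ordinary category $\Tw_P(A)$. The main example is the operad whose algebras are operads.

\subsection{Canonically decomposable operads}

\begin{definition}
An operad $P$ is \emph{canonically decomposable} if there is a set $P'$ of operations such that every operation $q$ of non-zero arity has exactly one decomposition $q=q'(\id,q_2,\dots,q_k)$ with $q'\in P'$. Here the first input stays in place, and the distribution of the other inputs among the $q_i$ is part of the decomposition.
\end{definition}

\begin{corollary}
\label{cor:decomposable}
If $P$ is canonically decomposable, then for every $P$-algebra $A$ the functor $\ev:\Tw(P)/A\to\Tw_P(A)$ is the $(\infty,1)$-localization by the upper morphisms.
\end{corollary}
\begin{proof}
Decompositions of an operation of $(P,A)^+$ correspond bijectively to decompositions of the underlying operation of $P$. So every object $x$ of $\T_P(A)(a,b)$ receives exactly one morphism $x'\to x$ whose source lies over $P'$. If there is a morphism $x\to z$, uniqueness gives $x'=z'$. Thus $x'$ depends only on the component of $x$ and is initial in it. Corollary~\ref{cor:truncations} applies.
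\end{proof}

\subsection{The dendroidal category \texorpdfstring{$\Omega$}{Omega}}

The objects of the category $\Omega$ (\cite{MW}) are finite rooted trees. A morphism $S\to T$ is a map on edges with the following property: for each vertex $v$ of $S$ there is a subtree of $T$, possibly a single edge, such that the output of $v$ goes to its root and the inputs of $v$ go bijectively to its leaves. A subtree is determined by its root and its leaves. A morphism is \emph{boundary preserving} if it sends the root to the root and the leaves bijectively to the leaves.

Let $P$ be a $C$-coloured operad. An object of $\Omega/P$ is a tree with edges coloured by $C$ and with vertices labelled by operations of matching colours. Morphisms preserve colours, and the label of each vertex is the composition of the corresponding subtree.

The operad $P$ is an algebra over the operad $sOp_C$ (\cite{BM}). The operations of $sOp_C$ are the isomorphism classes of planar rooted $C$-coloured trees with numbered vertices and numbered leaves. The composition $p\circ_iq$ substitutes $q$ for the $i$-th vertex of $p$, matching the $j$-th leaf of $q$ with the $j$-th input of that vertex.

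\begin{lemma}
\label{lem:sop}
The operad $sOp_C$ is canonically decomposable, and $\Tw_{sOp_C}(P)\cong\Tw(P)$.
\end{lemma}
\begin{proof}
Call a tree \emph{reduced} if it has the following form. The first vertex, of arity $n$, stands on the first input of the root vertex, which has number $2$. The inputs of the first vertex carry the vertices $3,\dots,n+2$, in this order, and there are no other vertices. At each vertex the numbers of the leaves increase in planar order.

Removing the first vertex from any tree $q$ leaves a tree $t_0$ below it and trees $t_1,\dots,t_n$ above it, some of which may be single edges. To obtain $q$ by substitution into the vertices $2,\dots,n+2$ of a reduced tree, we have to substitute $t_0,\dots,t_n$. The vertex $i+2$ has to carry the leaf numbers that $q$ has on $t_i$. This determines the reduced tree and the numbering of the leaves of each $t_i$, and these choices do give $q$. So $sOp_C$ is canonically decomposable via reduced trees.

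By the proof of Corollary~\ref{cor:decomposable}, the morphisms of $\Tw_{sOp_C}(P)$ correspond to reduced trees labelled by operations of $P$. These are the morphisms of Definition~\ref{def:tw}. Substituting one such tree for the first vertex of another, and composing the labels of each $t_i$, gives \eqref{eq:comp}.
\end{proof}

In \cite{Bur} the category $\Tw(P)$ is defined as $\Tw_{sOp_C}(P)$, so the lemma also shows that Definition~\ref{def:tw} agrees with the one given there.

\begin{lemma}
\label{lem:omega}
Forgetting planar structures and numberings is an equivalence $\Tw(sOp_C)/P\to\Omega/P$. It identifies the active morphisms with the boundary preserving ones.
\end{lemma}
\begin{proof}
An object of $\Tw(sOp_C)/P$ is an operation of $sOp_C$ with vertices labelled in $P$, and every object of $\Omega/P$ arises in this way up to isomorphism. A morphism $f:p\to r$ presents the labelled tree $r$ as $f_0\circ_*p(f_1,\dots,f_n)$. Substitution takes edges of $p$ to edges of $r$, and the $i$-th vertex to the subtree $f_i$. This defines the functor.

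Let $\varphi:p\to r$ be a morphism in $\Omega/P$. In a preimage $f$ of $\varphi$, the tree $f_i$ has to be the subtree corresponding to the $i$-th vertex of $p$, with leaves numbered by the inputs of that vertex. The subtrees of adjacent vertices meet in an edge that is a leaf of one and the root of the other. Hence together they form a subtree $r'=p(f_1,\dots,f_n)$ of $r$, with leaves numbered as in $p$. (If $p$ is a single edge, $r'$ is its image.) The tree $f_0$ has to be $r$ with $r'$ replaced by one vertex $*$, whose inputs are ordered by this numbering and whose label is the composition of $r'$. These data do form a preimage of $\varphi$, so the functor is fully faithful.

Upper morphisms and isomorphisms preserve the boundary. Conversely, if $\varphi$ preserves the boundary, then $r'$ is all of $r$, and $f$ is an upper morphism $p\to r'$ followed by the isomorphism that renumbers the leaves.
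\end{proof}

Under these identifications $\ev$ becomes the functor $\Omega/P\to\Tw(P)$ that sends a labelled tree to its composition. Corollary~\ref{cor:decomposable} now gives the following.

\begin{corollary}
\label{cor:omega}
For every operad $P$, inverting the boundary preserving morphisms of $\Omega/P$ in the $(\infty,1)$-categorical sense gives $\Tw(P)$, with $\ev$ as the localization functor. \qed
\end{corollary}

If $P$ is the terminal operad, a morphism of $\Tw(P)$ is only a decomposition $J_0\sqcup\dots\sqcup J_n$, that is, a pointed map $\{0,\dots,m\}\to\{0,\dots,n\}$. Then $\Tw(P)=\Gamma$, and we recover Walde's localization $\Omega\to\Gamma$.

\end{document}
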